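\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\sgn}{sgn}

\title[]{The resonances of point interactions: determination and its failure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask whether a Schr\"odinger operator with finitely many real point interactions in $\R^3$ is determined, up to an isometry of space, by its resonances. We prove that this holds for all configurations of $N$ centers if and only if $N\le 3$. For four centers the resonances still determine the positions, though not the way the strengths are distributed among them. For every $N\ge 6$ we construct non-congruent sets of $N$ identical centers with the same resonances and the same phase shifts. Each isoresonant family is finite up to congruence, but such families can be arbitrarily large, even for identical centers on a circle. Uniqueness does hold if either the positions or the strengths are generic. The proofs rest on the exponential polynomial whose zeros are the resonances.
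\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Resonances play the role for an open system that eigenvalues play for a drum, and the inverse resonance problem asks how much of a scatterer they determine. On the line, a compactly supported real potential need not be determined by its resonances, and the ambiguity is well understood \cite{Zw,Ko}. Much less is known in higher dimensions. The resonances single out the ball among smooth obstacles in $\R^3$ \cite{HZ}. There are examples of non-uniqueness if the metric is allowed to vary \cite{GPS} or the potential is allowed to be complex \cite{Ch}. For the Euclidean Laplacian on $\R^3$ with a compactly supported real potential, regular or singular, we know of no earlier example.

We study the problem for zero-range potentials, also called point interactions. These are the standard model for a cluster of scatterers that are small compared with the wavelength; see \cite{AGHH}. A \emph{configuration} $\cC=(Y,\alpha)$ consists of a set of distinct \emph{centers} $Y=\{y_1,\dots,y_N\}\subset\R^3$ and of \emph{strengths} $\alpha_1,\dots,\alpha_N\in\R$. It defines a self-adjoint operator $H_\cC$ on $L^2(\R^3)$ that acts as $-\Delta$ away from the centers. The resolvent of $H_\cC$ is built from the inverse of the $N\times N$ matrix
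\begin{equation}\label{eq:Gamma}
\Gamma_\cC(z)_{jl}=\begin{cases}\alpha_j-\dfrac{iz}{4\pi}, & j=l,\\[1.5ex] -G_z(y_j-y_l), & j\ne l,\end{cases}
\qquad\text{where}\quad G_z(x)=\frac{e^{iz|x|}}{4\pi|x|}.
\end{equation}
The \emph{resonances} of $\cC$ are the zeros of $\det\Gamma_\cC$ in $\C$, counted with multiplicity. As in \cite{AK1}, this includes the zeros that correspond to eigenvalues. Two configurations are \emph{isoresonant} if they have the same resonances. They are \emph{congruent} if an isometry of $\R^3$, possibly reversing orientation, carries the centers of one onto the centers of the other and preserves the strengths. We say that $\cC$ is \emph{determined by its resonances} if every configuration isoresonant to $\cC$ is congruent to it.

Several geometric quantities have been related to the resonances. Lipovsk\'y and Lotoreichik \cite{LL} showed that the resonance counting function grows linearly. They bounded its slope in terms of $\max_\sigma\sum_j|y_j-y_{\sigma(j)}|$, where $\sigma$ runs over all permutations. Albeverio and Karabash proved that this bound is generically attained \cite{AK1}, and they connected finer asymptotics with the diameter and other metric features of $Y$ \cite{AK2}. The centers themselves can be recovered from richer data, namely from measurements of the scattered field \cite{GR,MP}. To our knowledge, it has not been decided whether the resonances alone suffice. We address two questions:
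\begin{itemize}
\item For which $N$ is every configuration of $N$ centers determined by its resonances?
\item When determination fails, how many configurations can share the same resonances?
\end{itemize}
Our examples use the zero range of the interaction in an essential way. They do not decide the corresponding question for bounded potentials.

\subsection{Overview of the results}
The answer to the first question is: exactly for $N\le3$ (Corollary~\ref{cor:threshold}). The answer to the second is: finitely many, but with no bound independent of $N$. In more detail, we prove the following.

\subsubsection{Arbitrary and generic configurations}
\begin{itemize}
\item The resonances determine the number of centers, the multiset of strengths and the multiset of distances. Hence every isoresonant family is finite up to congruence (Proposition~\ref{prop:invariants}).
\item For almost every set of centers, the configuration is determined by its resonances whatever the strengths. For every set of centers, the same is true for almost all strengths (Theorems~\ref{thm:genY} and~\ref{thm:gena}).
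\end{itemize}

\subsubsection{At most four centers}
\begin{itemize}
\item Every configuration of at most three centers is determined by its resonances (Theorem~\ref{thm:three}).
\item The resonances of four centers determine the set of centers up to isometry, with no genericity assumption. They need not determine the configuration (Theorem~\ref{thm:four} and Proposition~\ref{prop:pentagon}).
\end{itemize}

\subsubsection{Five or more centers}
\begin{itemize}
\item There are non-congruent isoresonant configurations of five centers. For every $N\ge6$ there are such pairs in which all strengths are equal, so that the sets of centers are themselves non-congruent (Proposition~\ref{prop:five} and Theorem~\ref{thm:six}).
\item For every $n\ge3$ there are $2^{n-2}$ pairwise non-congruent isoresonant configurations, each consisting of $(3^n-1)/2$ identical centers on a circle (Theorem~\ref{thm:circle}).
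\item For every $N\ge7$ there are non-congruent pairs whose scattering matrices are conjugate by a unitary operator that does not depend on the energy (Theorem~\ref{thm:seven}).
\end{itemize}
In all of these examples the phase shifts agree as well.

\subsection{Plan of the paper}
Section~\ref{s:prelim} introduces the characteristic determinant and extracts the first invariants from it. Section~\ref{s:generic} treats generic configurations, and Section~\ref{s:small} treats configurations of at most four centers. Sections~\ref{s:prisms} and~\ref{s:tetra} contain two independent constructions of isoresonant configurations.

\section{Preliminaries}\label{s:prelim}

We need only two facts about the operator $H_\cC$.

\begin{thm}[{\cite[Sections II.1.1 and II.1.5]{AGHH}}]\label{thm:AGHH}
If $\operatorname{Im}z>0$ and $\Gamma_\cC(z)$ is invertible, then $(H_\cC-z^2)^{-1}$ has the integral kernel
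\begin{equation}\label{eq:resolvent}
G_z(x-x')+\sum_{j,l=1}^N\big(\Gamma_\cC(z)^{-1}\big)_{jl}\,G_z(x-y_j)\,G_z(x'-y_l).
\end{equation}
If $k>0$ and $\Gamma_\cC(k)$ is invertible, then the scattering matrix at energy $k^2$ is the operator on $L^2(S^2)$ given by
\begin{equation}\label{eq:S}
S_\cC(k)=I+\frac{ik}{8\pi^2}\,\Phi\,\Gamma_\cC(k)^{-1}\Phi^*,
\qquad (\Phi c)(\theta)=\sum_{j=1}^N c_j\,e^{-ik\theta\cdot y_j}\quad(c\in\C^N).
\end{equation}
\end{thm}

\begin{nota}\label{nota:M}
Write $a_j=4\pi\alpha_j$ and $d_{jl}=|y_j-y_l|$. We refer to the $a_j$ as strengths too, and to the pairs $\{j,l\}$ as \emph{edges}. For $\lambda\in\C$ and a function $\varphi:(0,\infty)\to\C$, let $M_\cC(\lambda,\varphi)$ be the symmetric matrix with diagonal entries $\lambda+a_j$ and off-diagonal entries $-\varphi(d_{jl})$. Data belonging to a second configuration $\cC'$ carry a prime.
\end{nota}

We will use without comment that the labeled distances $d_{jl}$ determine the labeled set of centers up to isometry.

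\begin{defn}\label{def:D}
The \emph{characteristic determinant} of $\cC$ is the entire function $D_\cC(\zeta)=\det\big(4\pi\Gamma_\cC(i\zeta)\big)$. Equivalently, $D_\cC(\zeta)=\det M_\cC(\zeta,\varphi)$ with $\varphi(d)=e^{-\zeta d}/d$.
\end{defn}

Setting $g_{jl}=e^{-\zeta d_{jl}}/d_{jl}$, we have
\begin{equation}\label{eq:Leibniz}
D_\cC(\zeta)=\sum_{\sigma}\sgn(\sigma)\prod_{\sigma(j)=j}(\zeta+a_j)\prod_{\sigma(j)\ne j}\big(-g_{j\sigma(j)}\big),
\end{equation}
where $\sigma$ runs over the permutations of $\{1,\dots,N\}$.

\begin{lemma}\label{lem:Hadamard}
Two configurations are isoresonant if and only if they have the same characteristic determinant. In that case they have the same number of centers.
\end{lemma}

\begin{proof}
Suppose that $D_\cC$ and $D_{\cC'}$ have the same zeros. Both have order at most one, so Hadamard's theorem gives $D_{\cC'}=e^{b\zeta+c}D_\cC$. By \eqref{eq:Leibniz}, $D_\cC(\zeta)\sim\zeta^N$ as $\zeta\to+\infty$ along the real axis. Hence $e^{b\zeta+c}\zeta^{N-N'}\to1$, which forces $b=0$, $N=N'$ and $e^c=1$. The converse is clear.
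\end{proof}

Collecting powers of $\zeta$ in \eqref{eq:Leibniz}, we write
\[
D_\cC(\zeta)=\sum_{r=0}^N\zeta^{N-r}E_r(\zeta),
\]
where each $E_r$ is a finite linear combination of exponentials $e^{-L\zeta}$ with $L\ge0$. We call $L$ a \emph{frequency} of $E_r$ if its coefficient is nonzero. The functions $\zeta^re^{-L\zeta}$ are linearly independent, so the resonances determine the frequencies and coefficients of every $E_r$. A permutation that moves $q$ indices contributes to $E_r$ only if $r\ge q$. With $A=\sum_ja_j$, we therefore find, for $N\ge2$ and $N\ge3$ respectively,
\begin{align}
E_2&=\text{constant}-\sum_{j<l}g_{jl}^2,\label{eq:E2}\\
E_3&=\text{constant}-\sum_{j<l}(A-a_j-a_l)\,g_{jl}^2-2\sum_{j<l<m}g_{jl}\,g_{lm}\,g_{mj}.\label{eq:E3}
\end{align}

\begin{prop}\label{prop:invariants}
The resonances determine $N$, the multiset of strengths and the multiset of distances. A family of mutually isoresonant configurations of $N$ centers has at most $\binom N2!$ congruence classes.
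\end{prop}

\begin{proof}
The terms of frequency zero in $D_\cC$ add up to $\prod_j(\zeta+a_j)$, which gives the strengths. If exactly $\nu$ edges have length $d$, then the coefficient of $e^{-2d\zeta}$ in \eqref{eq:E2} is $-\nu/d^2$. This gives the distances. Now label each member of the family so that $a_1\le\dots\le a_N$. Its congruence class is then fixed by the way the $\binom N2$ known distances are assigned to the edges.
\end{proof}

Our examples satisfy a condition that is stronger than isoresonance and does not involve the Green's function.

\begin{defn}\label{def:univ}
Two configurations $\cC$ and $\cC'$ are \emph{universally cospectral} if $\det M_\cC(\lambda,\varphi)=\det M_{\cC'}(\lambda,\varphi)$ for all $\lambda$ and all $\varphi$.
\end{defn}

\begin{lemma}\label{lem:univ}
Universally cospectral configurations are isoresonant. They also have the same phase shifts: for every $k>0$ that is not a resonance, $S_\cC(k)$ and $S_{\cC'}(k)$ have the same eigenvalues with the same multiplicities.
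\end{lemma}

\begin{proof}
The first statement follows from Definition~\ref{def:D}. For the second, the entries of $\Phi^*\Phi$ are $4\pi\sin(kd_{jl})/(kd_{jl})$ off the diagonal and $4\pi$ on it. Thus $\frac{ik}{8\pi^2}\Phi^*\Phi=\Gamma_\cC(-k)-\Gamma_\cC(k)$, and \eqref{eq:S} gives
\[
\det\big(I+t(S_\cC(k)-I)\big)=\frac{\det\big((1-t)\Gamma_\cC(k)+t\,\Gamma_\cC(-k)\big)}{\det\Gamma_\cC(k)},\qquad t\in\C.
\]
After multiplication by $4\pi$, both matrices on the right have the form $M_\cC(\lambda,\varphi)$, with $\lambda$ and $\varphi$ depending only on $k$ and $t$. So this polynomial in $t$ is the same for $\cC$ and $\cC'$. Its roots determine the nonzero eigenvalues of the finite rank operator $S_\cC(k)-I$.
\end{proof}

\section{Generic configurations}\label{s:generic}

If the frequencies in \eqref{eq:E3} cannot collide, the whole configuration can be read off. Incommensurability assumptions are used in this way for quantum graphs by Gutkin and Smilansky \cite{GS}, and for the Steklov problem on curvilinear polygons by Krymski, Levitin, Parnovski, Polterovich and Sher \cite{KLPPS}. That a generic point set is determined by its multiset of distances is a theorem of Boutin and Kemper \cite{BK}. Here the triangles in \eqref{eq:E3} allow a short direct argument, which also recovers the strengths.

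\begin{defn}\label{def:adm}
A set of $N\ge4$ centers is \emph{admissible} if the following numbers are pairwise distinct: the numbers $2d_e$, where $e$ runs over the edges, and the numbers $d_e+d_f+d_h$, where $\{e,f,h\}$ runs over all three-element sets of edges.
\end{defn}

\begin{thm}\label{thm:genY}
Let $N\ge4$. The admissible sets of centers form an open subset of full measure in $(\R^3)^N$. If $Y$ is admissible, then $(Y,\alpha)$ is determined by its resonances for every $\alpha\in\R^N$.
\end{thm}

\begin{proof}
A nontrivial linear combination $\sum_ec_ed_e$ is real analytic on the connected open set of $N$-tuples of distinct points. It is not identically zero, because if $c_{jl}\ne0$ then it fails to be differentiable as $y_j$ passes through $y_l$. Its zero set is therefore relatively closed and null, and the first statement follows.

Let $Y$ be admissible, and let $\cC'$ be isoresonant to $(Y,\alpha)$. The distances $d_e$ are distinct, so by Proposition~\ref{prop:invariants} there is a unique bijection $\psi$ of the edges with $d'_{\psi(e)}=d_e$. In particular $Y'$ is admissible. By \eqref{eq:E3}, the number $d_e+d_f+d_h$ is a frequency of $E_3$ if and only if $e,f,h$ form a triangle. Hence $\psi$ and $\psi^{-1}$ take triangles to triangles. Two edges meet if and only if they lie in a common triangle, so $\psi$ also preserves incidence.

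A set of $N-1$ edges that meet pairwise and contain no triangle is the set of all edges at one vertex. Thus $\psi$ permutes these sets, and so it is induced by a permutation of the vertices. After relabeling, $d'_{jl}=d_{jl}$ for all $j,l$. The coefficient of $e^{-2d_{jl}\zeta}$ in \eqref{eq:E3} now gives $a_j+a_l=a'_j+a'_l$ for every edge. It follows that $a_j=a_j'$ for every $j$.
\end{proof}

Generic strengths compensate for any coincidences among the distances.

\begin{thm}\label{thm:gena}
For every set $Y$ of $N$ centers there is a nonzero polynomial $F_Y$ on $\R^N$ such that $(Y,\alpha)$ is determined by its resonances whenever $F_Y(a_1,\dots,a_N)\ne0$.
\end{thm}

\begin{proof}
For an assignment $d'$ of positive lengths to the edges, let $P_{d'}(a)$ be the determinant of the matrix with diagonal entries $a_j$ and off-diagonal entries $-1/d'_{jl}$. The coefficient of $\prod_{m\ne j,l}a_m$ in $P_{d'}$ is $-(d'_{jl})^{-2}$, so different assignments give different polynomials. Let $d$ be the assignment coming from $Y$, and set
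\[
F_Y=\prod_{d'}(P_d-P_{d'}),
\]
where $d'$ runs over the finitely many rearrangements of $d$ other than $d$ itself.

Suppose that $F_Y(a)\ne0$ and that $\cC'$ is isoresonant to $\cC=(Y,\alpha)$. By Proposition~\ref{prop:invariants}, we can label $\cC'$ so that $a'=a$, and then $d'$ is a rearrangement of $d$. Since $P_d(a)=D_\cC(0)=D_{\cC'}(0)=P_{d'}(a)$, we must have $d'=d$.
\end{proof}

\section{At most four centers}\label{s:small}

In this section we make no genericity assumptions.

\begin{thm}\label{thm:three}
Every configuration of at most three centers is determined by its resonances.
\end{thm}

\begin{proof}
For $N\le2$ this follows from Proposition~\ref{prop:invariants}. Let $N=3$, and let $\cC'$ be isoresonant to $\cC$. A triangle, degenerate or not, is determined by its side lengths, so we may assume $Y'=Y$. Group the vertices according to the length of the opposite side. The last sum in \eqref{eq:E3} is the same for $\cC$ and $\cC'$. The remaining terms show that each group has the same total strength in the two configurations.

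At most one group has more than one vertex, and the two multisets of strengths agree. Hence $a'$ is obtained from $a$ by permuting vertices within a group. Such a permutation is induced by an isometry.
\end{proof}

With four centers, different permutations can contribute to the same frequency and cancel. We work with extreme frequencies, at which the signs of the coefficients exclude cancellation. Signs are used for the same purpose in the Steklov problem for non-generic polygons in \cite{DGMRV}.

\begin{thm}\label{thm:four}
The resonances of a configuration of four centers determine the set of centers up to isometry.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:invariants} we know the six distances, and so we know their sum $\ell$ and their maximum $\delta$. Call each triple of centers a \emph{face}, and let $p$ be the largest perimeter of a face.

\smallskip
\noindent\emph{Step 1: $p$ is determined.}
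Considering the two faces that contain an edge of length $\delta$, we see that $p\ge2\delta$, with equality if and only if the four centers are collinear. In \eqref{eq:E3}, the terms coming from edges have frequency at most $2\delta$, and the terms coming from faces all have negative coefficients. Thus, if $p>2\delta$, then $p$ is the largest frequency of $E_3$. If $p=2\delta$, then $E_3$ has no frequency above $2\delta$. So the resonances determine $p$, and they tell us whether the centers are collinear.

Suppose the centers are collinear, with consecutive gaps $u,v,w$ ordered so that $u\ge w$. Then $\delta=u+v+w$ and $\ell=3\delta+v$, and the second largest distance is $\delta-w$. This determines $u,v,w$. From now on we assume that the centers are not collinear.

\smallskip
\noindent\emph{Step 2: the high frequencies of $E_4$.}
The edges fall into three pairs of opposite edges. For the $r$th pair, let $s_r$ be the sum of the two lengths and $c_r$ the reciprocal of their product. Number the pairs so that $s_1\le s_2\le s_3$, and put $\mu_r=c_re^{-s_r\zeta}$. The permutations without fixed points contribute
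\begin{equation}\label{eq:Q}
Q=\mu_1^2+\mu_2^2+\mu_3^2-2\mu_1\mu_2-2\mu_1\mu_3-2\mu_2\mu_3
\end{equation}
to $E_4$. All other terms of $E_4$ have frequency at most $p$. Hence the part $Q^+$ of $Q$ with frequencies greater than $p$ is determined by the resonances.

The numbers $s_1+s_2\le s_1+s_3\le s_2+s_3$ are the lengths of the three closed quadrilaterals through the centers. Fix a face of perimeter $p$. Each quadrilateral is obtained by replacing one side of this face with the detour through the fourth center. Its length is therefore at least $p$, with equality only if the fourth center lies on that side. This cannot happen for two sides, because the centers are not collinear. Consequently $s_1+s_3>p$, and $Q^+$ contains every term of $Q$ of frequency at least $s_1+s_3$.

\smallskip
\noindent\emph{Step 3: the pairs of opposite lengths are determined.}
Let $f$ be the largest frequency of $Q^+$ with a negative coefficient, if there is one. Recall that $s_1+s_2+s_3=\ell$. There are three cases.
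\begin{enumerate}
\item[(i)] If $s_1=s_2=s_3$, then either $f$ does not exist or $f=2\ell/3$.
\item[(ii)] If $s_1<s_2=s_3$, write $Q=(\mu_2-\mu_3)^2-2\mu_1(\mu_2+\mu_3)+\mu_1^2$. Then $f=s_1+s_3=\ell-s_3<2\ell/3$.
\item[(iii)] If $s_2<s_3$, then the two largest frequencies of $Q$ are $2s_3$, with coefficient $c_3^2$, and $s_2+s_3$, with a negative coefficient. Thus $f=s_2+s_3=\ell-s_1>2\ell/3$.
\end{enumerate}
So $Q^+$ tells us which case occurs, and in each case it gives $s_3$.

In cases (i) and (ii), the opposite pairs with sum $s_3$ form a maximal collection of disjoint pairs with that sum in the list of six distances. Such a collection is unique as a multiset of pairs of lengths, since the partner of $d$ must be $s_3-d$. In case (ii) the two distances left over form the remaining pair.

In case (iii) we know the sum and the product of the lengths in the third pair, and hence the lengths themselves. We also know $s_2=f-s_3$. If two different pairs of lengths among the other four distances have sum $s_2$, then they have no length in common, so they are complementary. The splitting of these four distances into two pairs is therefore unique.

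\smallskip
\noindent\emph{Step 4: conclusion.}
Let $b_r\ge b_r^*$ be the lengths in the $r$th pair. Every face contains one edge from each pair. If we select one edge from each pair, then either the selected edges or the three other edges form a face. So there is a face with sides $b_1,b_2,b_3$ or a face with sides $b_1^*,b_2^*,b_3^*$. A face of the first kind exists if and only if $p=b_1+b_2+b_3$. We therefore know the sides of one face and, for each of them, the length of the opposite edge. This determines all the labeled distances.
\end{proof}

The theorem makes no claim about which center carries which strength, and this cannot be improved.

\begin{prop}\label{prop:pentagon}
Let $y_1,\dots,y_4$ be consecutive vertices of a regular pentagon. Let $c\in\R$ and $v\in\R\setminus\{0\}$, and put $u=(2+\sqrt5)v$. The strengths
\[
a=(c+u,\ c+v,\ c-v,\ c-u)\qquad\text{and}\qquad a'=(c+v,\ c-u,\ c+u,\ c-v)
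\]
give universally cospectral configurations that are not congruent.
\end{prop}

\begin{proof}
The edges $12,23,34$ are sides of the pentagon, and $13,24,14$ are diagonals. Let $g$ and $h$ be the values of $\varphi$ at the length of a side and of a diagonal, and put $x_j=\lambda+a_j$. Then
\begin{align*}
\det M_\cC(\lambda,\varphi)={}&x_1x_2x_3x_4-g^2(x_1x_2+x_3x_4+x_1x_4)-h^2(x_1x_3+x_2x_4+x_2x_3)\\
&-2g^2h\,(x_1+x_4)-2gh^2(x_2+x_3)+R(g,h),
\end{align*}
where $R$ does not involve the $x_j$. With $x=\lambda+c$, this equals
\[
(x^2-u^2)(x^2-v^2)-g^2(3x^2+2uv-u^2)-h^2(3x^2-2uv-v^2)-4xgh(g+h)+R(g,h).
\]
Passing from $a$ to $a'$ replaces $(u,v)$ with $(v,-u)$. The only effect is to interchange $2uv-u^2$ and $-2uv-v^2$. These are equal, because $u^2-4uv-v^2=0$.

An isometry preserving the four centers preserves $\{y_1,y_4\}$, since these are the centers that lie on only one of the three short edges. The strengths there are $c\pm u$ in one configuration and $c\pm v$ in the other, and $|u|\ne|v|$.
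\end{proof}

\section{Prisms and circles}\label{s:prisms}

Our main construction starts from a symmetric background and adds centers along a single orbit of its symmetry group. Because the Green's function of the background is symmetric in its two arguments, the determinant cannot detect the direction in which the orbit is traversed. For graphs with a threefold symmetry, this idea goes back to the isospectral molecular graphs of Herndon and Ellzey \cite{HE}.

\begin{lemma}\label{lem:reversal}
Let $\cG$ be a finite abelian subgroup of $O(3)$, and let $y$ be a point with trivial stabilizer. Let $B$ be a finite $\cG$-invariant set, disjoint from $\cG y$, with $\cG$-invariant strengths. Choose a subset $K\subset\cG$ and real numbers $(a_\gamma)_{\gamma\in K}$. Form $\cC$ by adding to $B$ a center of strength $a_\gamma$ at $\gamma y$ for each $\gamma\in K$. Form $\cC'$ by placing this center at $\gamma^{-1}y$ instead. Then $\cC$ and $\cC'$ are universally cospectral.
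\end{lemma}

\begin{proof}
Fix $\varphi$, and extend it by $\varphi(0)=0$. Both determinants are polynomials in $\lambda$, so we may take $|\lambda|$ so large that the matrix $M_B=M_B(\lambda,\varphi)$ of the background is invertible. For $x,x'\in\cG y$, set
\[
\Sigma(x,x')=\varphi(|x-x'|)+\sum_{b,b'\in B}\varphi(|x-b|)\,(M_B^{-1})_{bb'}\,\varphi(|b'-x'|).
\]
The Schur complement formula gives
\[
\det M_\cC(\lambda,\varphi)=\det M_B\cdot\det\big[(\lambda+a_\gamma)\delta_{\gamma\eta}-\Sigma(\gamma y,\eta y)\big]_{\gamma,\eta\in K}.
\]
The same formula holds for $\cC'$ with $\Sigma(\gamma^{-1}y,\eta^{-1}y)$ in place of $\Sigma(\gamma y,\eta y)$.

The matrix $M_B$ is symmetric and commutes with the permutation action of $\cG$. Hence $\Sigma$ is symmetric, and it is unchanged when an element of $\cG$ is applied to both arguments. Interchanging the arguments and then applying $(\gamma\eta)^{-1}$, we get
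\[
\Sigma(\gamma y,\eta y)=\Sigma(\eta y,\gamma y)=\Sigma(\gamma^{-1}y,\eta^{-1}y),
\]
where the last equality uses that $\cG$ is abelian.
\end{proof}

\subsection{Pairs}
Identify $\R^3$ with $\C\times\R$, let $\omega=e^{2\pi i/3}$, and consider the equilateral triangle
\[
T=\{(w,0):w^3=i\}.
\]
The reflection $(w,t)\mapsto(\bar w,t)$ takes $T$ to $-T$, which is a different triangle.

\begin{prop}\label{prop:five}
There are non-congruent, universally cospectral configurations of five centers.
\end{prop}

\begin{proof}
Choose three distinct strengths, and give the first to the points of $T$. Place a center with the second strength at $(1,0)$. Place a center with the third at $(\omega,0)$ to form $\cC$, or at $(\bar\omega,0)$ to form $\cC'$. Lemma~\ref{lem:reversal} applies with $B=T$ and $y=(1,0)$, where $\cG$ is the rotation group of order three about the vertical axis.

A congruence from $\cC$ to $\cC'$ would preserve $T$, and hence the horizontal plane and the origin. It would fix $(1,0)$ and send $(\omega,0)$ to $(\bar\omega,0)$, so it would act on the plane by complex conjugation. But conjugation does not preserve $T$.
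\end{proof}

One more center allows us to dispense with unequal strengths.

\begin{thm}\label{thm:six}
Let $N\ge6$. Let $Z$ be a set of $N-6$ points on the vertical axis with $Z=-Z$, and put
\[
P=\{(1,1),\ (1,-1),\ (\omega,1)\}.
\]
The sets $Y=T\cup Z\cup P$ and $Y'=(-T)\cup Z\cup P$ are not congruent. If all centers are given the same strength, then the two configurations are universally cospectral.
\end{thm}

\begin{proof}
Let $\cG$ be the abelian group of order six generated by $(w,t)\mapsto(\omega w,t)$ and $(w,t)\mapsto(w,-t)$. It preserves $B=T\cup Z$. The orbit of $y=(1,1)$ is the vertex set of a triangular prism, and it contains $P$. By Lemma~\ref{lem:reversal}, we may replace $P$ with $\{(1,1),(1,-1),(\bar\omega,1)\}$. Reflecting the resulting set by $(w,t)\mapsto(\bar w,t)$ gives $Y'$.

To see that $Y$ and $Y'$ are not congruent, we compare the distances from their points to their centroids. Both centroids equal $s/N$, where
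\[
s=(2+\omega,1)=(\sqrt3\,e^{i\pi/6},1).
\]
The points of $Z\cup P$ contribute the same distances to both lists. The points $x$ of $\pm T$ are unit vectors, so their distance to $s/N$ is a strictly decreasing function of $x\cdot s$. The values of $x\cdot s$ on $T$ are $\sqrt3,\,-\sqrt3/2,\,-\sqrt3/2$, and those on $-T$ are the negatives of these. The two lists of distances are therefore different.
\end{proof}

\begin{cor}\label{cor:threshold}
Every configuration of $N$ point interactions in $\R^3$ is determined by its resonances if and only if $N\le3$.
\end{cor}

\begin{proof}
Combine Theorem~\ref{thm:three} with Propositions~\ref{prop:pentagon} and~\ref{prop:five}, Theorem~\ref{thm:six} and Lemma~\ref{lem:univ}.
\end{proof}

\subsection{Large families}
If all the centers lie on one circle, Lemma~\ref{lem:reversal} can be applied to each member of a chain of subgroups. Independent reversals at nested scales also account for the large families of equal ribbon Schur functions in \cite{BTW}.

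\begin{thm}\label{thm:circle}
For every $n\ge3$ there are $2^{n-2}$ pairwise non-congruent subsets of the unit circle, each with $(3^n-1)/2$ points, that are mutually universally cospectral when all centers are given the same strength.
\end{thm}

\begin{proof}
Identify $x\in\Z/3^n\Z$ with the point $e^{2\pi ix/3^n}$ of the horizontal unit circle, and also with the rotation through $2\pi x/3^n$. Let $\cG_r$ be the subgroup generated by $3^r$. For $\varepsilon=(\varepsilon_0,\dots,\varepsilon_{n-1})\in\{\pm1\}^n$, define
\[
Y_\varepsilon=\bigcup_{j=0}^{n-1}\big(\varepsilon_j3^j+\cG_{j+1}\big).
\]
The $j$th coset lies in $\cG_j\setminus\cG_{j+1}$ and has $3^{n-j-1}$ elements. Thus $Y_\varepsilon$ has $(3^n-1)/2$ points, and $0\notin Y_\varepsilon$.

Fix $r$ with $1\le r\le n-1$. The cosets with $j<r$ form a $\cG_r$-invariant set $B$ disjoint from $\cG_r$. Those with $j\ge r$ lie in the single orbit $\cG_r$. By Lemma~\ref{lem:reversal}, we may replace the latter with their negatives, which changes the sign of $\varepsilon_j$ for all $j\ge r$. As $r$ varies, these operations generate all sign changes of $\varepsilon_1,\dots,\varepsilon_{n-1}$. So the sets $Y_\varepsilon$ with $\varepsilon_0=1$ are mutually universally cospectral.

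It remains to show that the $2^{n-2}$ sets with $\varepsilon_0=\varepsilon_{n-1}=1$ are pairwise non-congruent. For $j\le n-2$, the three cosets of $\cG_{j+1}$ in $\cG_j$ are of three different kinds:
\begin{itemize}
\item $\varepsilon_j3^j+\cG_{j+1}$ is contained in $Y_\varepsilon$;
\item $-\varepsilon_j3^j+\cG_{j+1}$ is disjoint from $Y_\varepsilon$;
\item $\cG_{j+1}$ meets both $Y_\varepsilon$ and its complement, since it contains $3^{n-1}$ and $0$.
\end{itemize}
An isometry from $Y_\varepsilon$ to $Y_{\varepsilon'}$ preserves the circle, so it acts as $x\mapsto\pm x+c$ for some $c\in\Z/3^n\Z$. It permutes the cosets of $\cG_1$ and respects their kinds. Since $\varepsilon_0=\varepsilon_0'$, it fixes each of them. Hence the sign is $+$ and $c\in\cG_1$.

Suppose inductively that $c\in\cG_j$, where $1\le j\le n-2$. Translation by $c$ permutes the cosets of $\cG_{j+1}$ in $\cG_j$, and it must fix the one of the third kind. Thus $c\in\cG_{j+1}$. All three cosets are then fixed, and $\varepsilon_j=\varepsilon_j'$. We conclude that $\varepsilon=\varepsilon'$.
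\end{proof}

\begin{remark}\label{rem:plane}
The centers in Propositions~\ref{prop:pentagon} and~\ref{prop:five} and in Theorem~\ref{thm:circle} are coplanar. For point interactions in $\R^2$, the analogue of $\Gamma_\cC(z)$ again has diagonal entries $\alpha_j$ plus a function of $z$, and its off-diagonal entries depend only on $z$ and $d_{jl}$ \cite[Chapter II.4]{AGHH}. These examples therefore have equal determinants in the two-dimensional model as well.
\end{remark}

\section{Tetrahedra with centers on their axes}\label{s:tetra}

So far we have compared scattering matrices one energy at a time. In our last construction, one explicit operator intertwines them at all energies. The matrix identity behind it is the switching of Godsil and McKay \cite{GM} on a set of four vertices, which we realize by reflections of space.

Let $\rho_1,\rho_2,\rho_3$ be the reflections in the three coordinate planes. For a function $f$ on $\R^3$ or on $S^2$, set
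\[
Wf(x)=\tfrac12\big(f(\rho_1x)+f(\rho_2x)+f(\rho_3x)-f(-x)\big).
\]
Suppose that $f\circ\rho_j=\epsilon_jf$ with $\epsilon_j=\pm1$. Then $W$ multiplies $f$ by $\frac12(\epsilon_1+\epsilon_2+\epsilon_3-\epsilon_1\epsilon_2\epsilon_3)$, which is the sign taken by the majority of the $\epsilon_j$. Hence $W$ is a unitary involution of $L^2(\R^3)$ and of $L^2(S^2)$. It commutes with $\Delta$.

\begin{thm}\label{thm:seven}
Let $q\in\R^3$ have three nonzero coordinates, and let
\[
X=\{q,\ \rho_1\rho_2q,\ \rho_1\rho_3q,\ \rho_2\rho_3q\}.
\]
Let $P$ be a finite subset of the union of the coordinate axes such that $s=\sum_{y\in P}y$ has three nonzero coordinates. Give the points of $P$ arbitrary strengths, and give all points of $X$ and $-X$ one common strength. Let $\cC$ and $\cC'$ be the configurations with centers $X\cup P$ and $(-X)\cup P$. Then these two sets are not congruent, $\cC$ and $\cC'$ are universally cospectral, and
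\[
H_{\cC'}=WH_\cC W,\qquad S_{\cC'}(k)=WS_\cC(k)W
\]
for every $k>0$ that is not a resonance.
\end{thm}

The set $P$ can have any number of points from three on, so the theorem gives examples for every $N\ge7$. For instance, one may take $q=(1,1,1)$ and let $P$ be the standard basis.

\begin{proof}
Index the centers of both configurations by $X\cup P$, with $x\in X$ labeling the center $-x$ of $\cC'$. Let $J$ be the $4\times4$ matrix of ones. Since $J^2=4J$, the symmetric matrix $O=(\frac12J-I)\oplus I$ satisfies $O^2=I$. We claim that
\begin{equation}\label{eq:switch}
M_{\cC'}(\lambda,\varphi)=O\,M_\cC(\lambda,\varphi)\,O
\end{equation}
for all $\lambda$ and $\varphi$.

The two configurations have the same $P\times P$ block and the same $X\times X$ block. A group of isometries acts transitively on $X$, so the latter block has constant row and column sums. It therefore commutes with $J$ and is unchanged by the conjugation. Now let $y\in P$. Since $y$ lies on an axis, $x\cdot y=q\cdot y$ for two of the points $x\in X$, and $x\cdot y=-q\cdot y$ for the other two. So the column $\big(\varphi(|x-y|)\big)_{x\in X}$ has two entries equal to $\beta=\varphi(|q-y|)$ and two equal to $\beta^*=\varphi(|q+y|)$. Multiplication by $\frac12J-I$ subtracts each entry from $\beta+\beta^*$. The result is $\big(\varphi(|x+y|)\big)_{x\in X}$, which is the corresponding column for $\cC'$. This proves \eqref{eq:switch}, and with it universal cospectrality.

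For $y\in\R^3$, let $u_y$ denote either the function $G_z(\,\cdot-y)$ on $\R^3$ or the function $\theta\mapsto e^{-ik\theta\cdot y}$ on $S^2$. In both cases
\[
Wu_y=\tfrac12\big(u_{\rho_1y}+u_{\rho_2y}+u_{\rho_3y}-u_{-y}\big).
\]
If $y$ lies on an axis, then two of the reflections fix $y$ and the third sends it to $-y$. Hence $Wu_y=u_y$. If $x\in X$, then $\rho_1x,\rho_2x,\rho_3x$ are the three points of $-X$ other than $-x$. Hence
\[
Wu_x=\sum_{\tilde x\in X}\big(\tfrac12-\delta_{x\tilde x}\big)\,u_{-\tilde x}.
\]
So $W$ maps the functions attached to the centers of $\cC$ to combinations of those attached to the centers of $\cC'$, with coefficient matrix $O$. By \eqref{eq:switch} we have $O\,\Gamma_\cC^{-1}O=\Gamma_{\cC'}^{-1}$. The operator $W$ is real and symmetric, and it commutes with the free resolvent. Conjugation by $W$ therefore turns \eqref{eq:resolvent} and \eqref{eq:S} for $\cC$ into the same formulas for $\cC'$.

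Finally, both sets of centers have centroid $s/N$, and all points of $\pm X$ have norm $|q|$. If the sets were congruent, then comparing distances to the centroid would show that the multiset $\{x\cdot s:x\in X\}$ equals its negative. This is impossible, because
\[
\sum_{x\in X}(x\cdot s)^3=24\,q_1q_2q_3\,s_1s_2s_3\ne0,
\]
where $q_j$ and $s_j$ are the coordinates of $q$ and $s$.
\end{proof}

Corollary~\ref{cor:threshold} settles the determination of the operator for every $N$. If one asks only for the positions, Theorems~\ref{thm:three}, \ref{thm:four} and~\ref{thm:six} leave one value of $N$ undecided, since the two configurations in Proposition~\ref{prop:five} have congruent sets of centers.

\begin{question}
Do the resonances of five point interactions determine the set of centers up to isometry?
\end{question}

\end{document}
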